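\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathfrak{M}}

\begin{document}

\title[Gaps between zeros of twisted L-functions]{Gaps of $d/(d+2)$ times the average spacing between zeros of twisted L-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the Generalized Riemann Hypothesis, a positive proportion of the gaps between low zeros of Dirichlet L-functions are shorter than $1/3+\epsilon$ times the average spacing. For the Dirichlet twists of a cuspidal L-function of degree $d$ the constant is $d/(d+2)$. In every degree this is smaller than the constant for which Conrey, Iwaniec and Soundararajan proved that such a gap exists. We also show that almost every twist has gaps shorter than $d/(d+1)+\epsilon$ times the average.
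\end{abstract}

\maketitle

\section{Introduction}

We show, on the Generalized Riemann Hypothesis (GRH), that a positive proportion of the gaps between low zeros of Dirichlet L-functions are shorter than $1/3+\epsilon$ times the average spacing. The same holds for the twists of a fixed cuspidal L-function of degree $d$, with $d/(d+2)$ in place of $1/3$.

Montgomery's work [Mo] predicts that arbitrarily small normalized gaps occur with positive frequency, and the connection with class numbers [CI] gives special interest to gaps below half the average. For four decades the records for the zeta-function came from a method of Mueller [M] and of Montgomery and Odlyzko [MoOd], which weights the number of zeros in a short interval by the square of a Dirichlet polynomial. On the Riemann Hypothesis it gave $0.5172$ in [CGG], and only slightly better constants afterwards. Conrey, Iwaniec and Soundararajan [CIS] applied the method to twists by characters of conductor about $Q$, where their asymptotic large sieve [CIS2] permits polynomials of length nearly $Q^2$. On GRH they found gaps of $0.366$ times the average in degree one, $0.519$ in degree two, and so on. We know of no later improvement for these families.

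For a single L-function there has been recent progress. Inoue [In] reached $0.50895$ for the zeta-function. Bondarenko and Heap [BH], and independently Durkan and Pearce-Crump [DP], then reached $1/2$. The latter paper treats every fixed Dirichlet L-function, and gives a positive proportion of such gaps for zeta; on proportions see also [La]. Our way of detecting gaps comes from [BH] and [DP]. Both exploit the fact that a quotient of two shifted L-functions takes values in a half-plane when the zeros are well separated, and both test this against a M\"obius polynomial. The device of removing small primes to obtain a positive proportion, and the product of sines in (\ref{eq:final}) for $B\le1$, are from [DP].

The mean values in those papers come from a long integration in $t$, which is insensitive to the coefficients. In the family of twists, the length $Q^2$ is available only for special coefficients. The sieve in [CIS] requires square-root cancellation against every character. In degree one this fails once the small primes are removed, and in any degree it fails if a single zero is off the line. We prove a form of the sieve which is stable under small perturbations in $\ell^2$, and we verify its hypothesis for our polynomials and for products of two of them. The products give a result for almost every individual twist.

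We do not prove that the gaps become arbitrarily small, and $d/(d+2)$ is a natural stopping point. Polynomials of length $Q^2$ see the normalized zeros at frequencies up to $2/d$; compare [CLLR] and [CL]. By a theorem of Lagarias and Rodgers [LR], there is a point process without multiple points on the lattice $\frac{d}{d+2}\mathbb Z$ whose correlations of all orders agree with those of the sine process at these frequencies. Such correlations alone therefore cannot give a smaller constant.

\section{Statement of results}

Let $L_f(s)$ be the L-function of a cuspidal automorphic representation $f$ of $GL_d$ over $\mathbb Q$, with unitary central character and conductor $N$. The case $L_f=\zeta$ is included. For a primitive character $\chi$ let $L_f(s,\chi)$ be the L-function of $f\otimes\chi$. We need a little less than GRH for these functions.

\medskip
{\sc Assumption Z.} There are only finitely many pairs $(\chi,\rho)$ with $\chi$ primitive, $\Re\rho>1/2$ and $L_f(\rho,\chi)=0$.
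\medskip

Conductors not prime to $N$ are included here, as they are in the hypothesis of the sieve used in [CIS].

Let $\FF$ be the set of primitive characters of modulus $q$ with $Q\le q\le 2Q$ and $(q,N)=1$, so that $|\FF|\asymp Q^2$. The average spacing of the low zeros is $1/\LL$, where
$$\LL=\frac{d\log Q}{2\pi}.$$
For an interval $I$ let $\mathcal N_\mu(\chi,I)$ be the number of pairs of consecutive ordinates $\gamma\le\gamma'$ of nontrivial zeros of $L_f(s,\chi)$, listed with multiplicity, such that $\gamma,\gamma'\in I$ and $\gamma'-\gamma<\mu/\LL$.

\begin{thm}\label{thm:one}
Suppose that Assumption Z holds, and let
$$\mu>\frac{d}{d+2}.$$
There are $c,C>0$, depending on $f$ and $\mu$, with the following property. If $Q\ge C$ and $I\subset[-1,1]$ is an interval of length at least $C/\LL$, then
\begin{equation}\label{eq:many}
\mathcal N_\mu(\chi,I)\ge c\,|I|\,\LL
\end{equation}
for at least $c|\FF|$ characters $\chi\in\FF$.
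\end{thm}

The main theorem of [CIS] gives, on GRH and for large $Q$, one $\chi\in\FF$ with $\mathcal N_\mu(\chi,[-1,1])\ge1$, provided that $\mu>\mu_d$, where
$$\mu_d+2\int_0^{\mu_d/d}\Big(\frac{\sin\pi v}{\pi v}\Big)^2dv=1.$$
The integrand is less than $1$, so $\mu_d>d/(d+2)$ for every $d$. The first cases are as follows.
$$
\begin{array}{c|ccccc}
d&1&2&3&4&5\\ \hline
\mu_d&0.366&0.519&0.611&0.674&0.719\\
d/(d+2)&1/3&1/2&3/5&2/3&5/7
\end{array}
$$

With a larger constant the conclusion holds for almost all twists.

\begin{thm}\label{thm:two}
Suppose that Assumption Z holds, and let $\mu>d/(d+1)$ and $\epsilon>0$. There are $c,C>0$, depending on $f$, $\mu$ and $\epsilon$, such that for $Q$ and $I$ as in Theorem \ref{thm:one} the inequality (\ref{eq:many}) holds for at least $(1-\epsilon)|\FF|$ characters $\chi\in\FF$.
\end{thm}

If zeros of any height are admitted, the bare existence of small gaps needs no hypothesis.

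\begin{corollary}
Let $\mu>d/(d+2)$. Unconditionally, there are infinitely many triples $(\chi,\rho,\rho')$, where $\chi$ is primitive of some conductor $q$ and $\rho,\rho'$ are two nontrivial zeros of $L_f(s,\chi)$, counted with multiplicity, whose ordinates satisfy
$$|\gamma-\gamma'|<\frac{2\pi\mu}{d\log(q(|\gamma|+2))}.$$
\end{corollary}

Indeed, if Assumption Z holds we apply Theorem \ref{thm:one} with a slightly smaller $\mu$. If it fails we take $\rho'=1-\overline\rho$ for the zeros off the line, as in [DP].

\section{Basic properties}

This section lists what we use about $L_f$. Implied constants may depend on $f$ throughout. Write
$$L_f(s)=\prod_p\prod_{j=1}^d\big(1-\alpha_j(p)p^{-s}\big)^{-1},\qquad -\frac{L_f'}{L_f}(s)=\sum_n\frac{\Lambda_f(n)}{n^{s}},\qquad \Lambda_f(p)=\lambda_f(p)\log p .$$
For $\chi$ primitive modulo $q$, the function $L_f(s,\chi)$ has the usual continuation and functional equation [IK, Chapter 5], and it does not vanish for $\Re s\ge1$ [JS]. Its conductor is $O(q^d)$, and its gamma factor depends only on the parity of $\chi$. For $p\nmid(q,N)$ its local parameters are $\alpha_j(p)\chi(p)$. If $q>1$ is prime to $N$, it is entire and has conductor $Nq^d$.

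By [RS] and [MS], the gamma factors have no poles in $\Re s\ge1/2$, and there is $\vartheta=\vartheta(d)<1/2$ such that
\begin{equation}\label{eq:LRS}
|\alpha_j(p)|\le p^{\vartheta},
\end{equation}
with the same bound for every twist. Next,
\begin{equation}\label{eq:H}
\sum_p\sum_{k\ge2}\frac{k^2|\Lambda_f(p^k)|^2}{p^k}<\infty .
\end{equation}
The large $k$ are covered by (\ref{eq:LRS}). For each fixed $k$ the convergence is Hypothesis H of [RS], which Jiang [Ji] has proved in all degrees. The simple pole of the Rankin--Selberg L-function and Karamata's Tauberian theorem give
$$\sum_{n\le x}\frac{|\Lambda_f(n)|^2}{n\Lambda(n)}\sim\log x,$$
where $n$ runs over prime powers. Put
$$u_n=\frac{\log n}{d\log Q},\qquad m_Q=\frac1{d\log Q}\sum_n\frac{|\Lambda_f(n)|^2}{n\Lambda(n)}\,\delta_{u_n},$$
where $\delta_u$ is the unit mass at $u$. Then
\begin{equation}\label{eq:m}
m_Q([0,u])\ll u\ \text{ uniformly},\qquad m_Q([0,u])\to u\ \text{ as }Q\to\infty .
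\end{equation}

Call a character \emph{exceptional} if it is induced by one of the finitely many characters occurring in Assumption Z. Choose $0<\delta_0<1/2$ and $T_0$ so that the zeros occurring there lie in the region $\Re s<1-\delta_0$, $|\Im s|<T_0$. Littlewood's argument, with the Borel--Carath\'eodory and three circles theorems [Ti, \S14.2], gives
\begin{equation}\label{eq:Lind}
L_f(s,\chi)^{-1}\ll_\epsilon\big(q(1+|\Im s|)\big)^\epsilon\qquad(\Re s\ge1/2+\epsilon),
\end{equation}
where that region is omitted if $\chi$ is exceptional. For large $Q$ no member of $\FF$ is exceptional.

Write $e(x)=e^{2\pi ix}$. For $\Phi\in C_c^\infty(\R)$ put $\check\Phi(x)=\int\Phi(u)e(ux)\,du$ and
$$Z_\Phi(\chi,t)=\sum_\gamma\check\Phi\big(\LL(\gamma-t)\big),\qquad P_\Phi(\chi,t)=-\frac1{d\log Q}\sum_n\frac{\Lambda_f(n)\chi(n)}{n^{1/2+it}}\Phi(u_n).$$
For $\chi\in\FF$ and $Q$ large, the explicit formula [RS, Proposition 2.1] gives
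\begin{equation}\label{eq:explicit}
Z_\Phi=O_\Phi\Big(\frac{\log(2+|t|)}{\log Q}\Big)+
\begin{cases}
\Phi(0)+2\Re P_\Phi&\text{if $\Phi$ is real and even,}\\
P_\Phi&\text{if $\Phi$ is supported in $(0,\infty)$.}
\end{cases}
\end{equation}

\section{The method}

Fix a smooth function $W$ which is positive on $(1,2)$ and zero elsewhere. Give $\chi\in\FF$ the weight $W(q/Q)q/\varphi(q)$, and let $\E_\chi$ be the weighted mean over $\FF$. The sum of the weights and the sum of their squares are both $\asymp Q^2$. It follows that a subset of $\FF$ has weighted density $o(1)$ if and only if it has $o(Q^2)$ elements.

We prove the two theorems together. Put
$$B=2/d\ \text{ for Theorem \ref{thm:one}},\qquad B=1/d\ \text{ for Theorem \ref{thm:two}}.$$
After decreasing $\mu$ if necessary, we have
\begin{equation}\label{eq:mu}
\mu<1,\qquad B\mu<1<(1+B)\mu .
\end{equation}
Suppose that the theorem in question is false. Then along a sequence $Q\to\infty$ there are intervals $I\subset[-1,1]$ with $H=|I|\LL\to\infty$, and sets $\mathcal S\subset\FF$, such that $\mathcal N_\mu(\chi,I)=o(H)$ uniformly for all but $o(Q^2)$ characters in $\mathcal S$. In the first case $\mathcal S=\FF$, and in the second $|\mathcal S|\gg Q^2$. All limits in $Q$ are taken along this sequence, with the other parameters fixed.

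Let $\E$ and $\mathbb P$ refer to a random pair $(\chi,t)$, with $\chi\in\mathcal S$ chosen according to the weights and $t$ uniform in $I$. Let $\mathcal B_D$ be the event that two ordinates within $D/\LL$ of $t$ differ by less than $\mu/\LL$. For given $\chi$ this happens on a set of $t\in I$ of measure at most $2D(\mathcal N_\mu(\chi,I)+1)/\LL$. Hence
\begin{equation}\label{eq:rare}
\mathbb P(\mathcal B_D)\to0\qquad\text{for every fixed }D.
\end{equation}

For Dirichlet polynomials $A(\chi,t)=\sum a_n\chi(n)n^{-it}$ and $A'(\chi,t)=\sum a'_n\chi(n)n^{-it}$ we write $\langle A,A'\rangle=\sum a_n\overline{a_n'}$ and $\|A\|^2=\langle A,A\rangle$. The classical large sieve [IK, Theorem 7.13] gives
\begin{equation}\label{eq:LS}
\E_\chi|A|^2\ll\|A\|^2\qquad\text{if $A$ has length at most $Q^2$,}
\end{equation}
and so the same bound holds for $\E|A|^2$. For $U\in C_c^\infty(\R)$ put
\begin{equation}\label{eq:cut}
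A^U(\chi,t)=\sum_na_nU(u_n)\chi(n)n^{-it}=\int\check U(x)A(\chi,t+x/\LL)\,dx .
\end{equation}

Fix a smooth $\kappa:\R\to[0,1]$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For small $\eta>0$ define $b(n)$ by
$$\sum_n\frac{b(n)}{n^{s}}=\exp\Big(-\sum_{n\ge2}\frac{\Lambda_f(n)}{n^s\log n}\,\kappa(u_n/\eta)\Big).$$
This is $1/L_f(s)$ with the small prime powers smoothly removed from its logarithm. For $V\in C_c^\infty(-1,3)$ let
$$R_V(\chi,t)=\sum_n\frac{b(n)\chi(n)}{n^{1/2+it}}V(u_n).$$
If $\Phi_\eta\in C_c^\infty(0,\infty)$ agrees with $\kappa(u/\eta)/u$ on $(0,3]$, then
\begin{equation}\label{eq:poly}
R_V=\Big(\sum_{0\le j\le3/\eta}\frac{1}{j!}P_{\Phi_\eta}^{\,j}\Big)^V .
\end{equation}

Now let $h>0$ be small. Choose $V\in C_c^\infty(-1,B)$ with $0\le V\le1$ and $V=1$ on $[0,B-h]$, and put
$$R_\pm=R_{V_\pm},\qquad V_\pm(u)=V(u)e(\pm\mu u/2).$$
We shall compare two estimates for
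$$\mathcal M=\E\big(R_+\overline{R_-}\big).$$
The asymptotic large sieve shows that $\mathcal M$ is close to its diagonal. On the other hand, (\ref{eq:rare}) forces $e^{i\pi\mu}\mathcal M$ to lie nearly in the upper half-plane. Under (\ref{eq:mu}) these conclusions are incompatible.

\section{An asymptotic large sieve}

Fix $0<\delta<1/4$. Let $\MM(J,\xi)$ be the set of $\alpha\in\R/\mathbb Z$ such that $j\alpha$ is within $\xi$ of an integer for some $1\le j\le J$. Our major arcs are
$$\MM=\MM(Q^{1-3\delta},Q^{\delta-1}),$$
and they have measure at most $2Q^{-2\delta}$. For $A(\chi)=\sum a_n\chi(n)$, with any factor $n^{-it}$ absorbed in $a_n$, put
$$\|A\|_\MM^2=\int_\MM\Big|\sum_na_ne(n\alpha)\Big|^2d\alpha\ \le\ \|A\|^2 .$$

\begin{thm}\label{thm:ALS}
Fix $\eta>0$. Suppose that $A$ and $A'$ are supported on integers $n\le Q^{2-4\delta}$ with no prime factor below $Q^\eta$. Then
$$\E_\chi\big(A\overline{A'}\big)=\langle A,A'\rangle+O\big(\|A\|_\MM\|A'\|_\MM\big)+o\big(\|A\|\,\|A'\|\big)$$
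as $Q\to\infty$, uniformly in the coefficients. The $O$-constant does not depend on $\eta$.
\end{thm}

This statement is unconditional. A similar link between minor arcs and variances in progressions was used by Harper and Soundararajan [HS] to obtain lower bounds. Assumption Z enters when we bound the major arcs.

\begin{thm}\label{thm:major}
Suppose that Assumption Z holds. Let $A$ be either $R_{V_1}(\chi,t_1)$ or $R_{V_1}(\chi,t_1)R_{V_2}(\chi,t_2)$, where the supports of the $V_i$ are such that $A$ has length at most $Q^{2-4\delta}$. If $\eta$ is small enough in terms of $\delta$ and $f$, then
$$\limsup_{Q\to\infty}\ \sup_{|t_i|\le1}\|A\|_\MM\ll\eta,$$
with a constant depending on the $V_i$ but not on $\eta$.
\end{thm}

Both theorems are proved in Section \ref{sec:sieve}.

\section{Two propositions}

Let $\X$ be the random completely multiplicative function whose values at primes are independent and uniform on the unit circle. The law of $A(\X,t)$ does not depend on $t$, and $\langle A,A'\rangle$ is the expectation of $A(\X,t)\overline{A'(\X,t)}$. For a sum over prime powers, Hoeffding's inequality gives
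$$\Big\|\sum_n c_n\X(n)\Big\|_{L^k}^2\ll k\sum_p\Big(\sum_j|c_{p^j}|\Big)^2\ll k\sum_{p,j}j^2|c_{p^j}|^2 .$$
By (\ref{eq:H}) and (\ref{eq:m}) it follows that
\begin{equation}\label{eq:subg}
\|P_\Phi(\X,t)\|_{L^k}\ll\sqrt k,
\end{equation}
where the constant depends only on upper bounds for $|\Phi|$ and for the support of $\Phi$. It also follows that the terms $n=p^j$ with $j\ge2$ contribute $o(1)$ to $P_\Phi(\X,t)$ in every $L^k$.

\subsection{Evaluation of $\mathcal M$}

Let $R_V^\flat$ be obtained from (\ref{eq:poly}) by keeping only the primes in $P_{\Phi_\eta}$. This replaces $b$ by the multiplicative function $b^\flat$ with
$$b^\flat(p^j)=\big(-\lambda_f(p)\kappa(u_p/\eta)\big)^j/j! .$$
It is supported on integers with no prime factor below $Q^{\eta}$, and it satisfies $|b^\flat(mn)|\le|b^\flat(m)b^\flat(n)|$ for all $m,n$. By the remarks above, H\"older's inequality and (\ref{eq:cut}),
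\begin{equation}\label{eq:flat}
\|R_V(\X,t)\|_{L^k}\ll_{V,\eta,k}1,\qquad\|R_V(\X,t)-R_V^\flat(\X,t)\|_{L^k}\to0 .
\end{equation}

\begin{lem}\label{lem:nu}
As $Q\to\infty$, the measures $\sum_n|b^\flat(n)|^2n^{-1}\delta_{u_n}$ converge vaguely on $[0,\infty)$ to a measure $\nu_\eta$ whose only atom is at $0$, and
$$\langle R_{V_1},R_{V_2}\rangle\to\int V_1\overline{V_2}\,d\nu_\eta .$$
As $\eta\to0$, the measures $\eta\nu_\eta$ converge vaguely to $c_0\,du$, where $c_0>0$ is a constant.
\end{lem}

\begin{proof}
By (\ref{eq:H}) and (\ref{eq:m}), the part of the measure coming from primes converges to $\kappa(u/\eta)^2du/u$. On a bounded range of $u_n$ the number of prime factors is bounded. Integers with a repeated prime factor therefore have mass $O_\eta(\max_{p\ge Q^\eta}|\lambda_f(p)|^2/p)$, which tends to zero by (\ref{eq:LRS}). So the limit is the sum of convolution powers
$$\nu_\eta=\sum_{j\ge0}\frac1{j!}\Big(\kappa(u/\eta)^2\frac{du}u\Big)^{*j}.$$
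The formula for the inner product follows from (\ref{eq:flat}). For $s>0$ the Laplace transform of $\nu_\eta$ is
$$\exp\Big(\int_0^\infty\kappa(x)^2e^{-\eta sx}\frac{dx}x\Big)\sim\frac{c_0}{\eta s}\qquad(\eta\to0).$$
The continuity theorem for Laplace transforms gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:one}
If $\eta$ is small enough in terms of $V$, then
$$\limsup_{Q\to\infty}\Big|\mathcal M-\int V(u)^2e(\mu u)\,d\nu_\eta(u)\Big|\ll_V1 .$$
\end{proposition}

\begin{proof}
Put $\mathcal D=\langle R_+,R_-\rangle$. By Lemma \ref{lem:nu} it tends to the integral in the statement, which is $O(1/\eta)$. Put
$$Y(\chi)=\frac1{|I|}\int_IR_+(\chi,t)\overline{R_-(\chi,t)}\,dt,$$
so that $\mathcal M$ is the weighted mean of $Y$ over $\mathcal S$. Choose $\delta$ so that $R_\pm$, and when $B=1/d$ also the products $R_+(\chi,t)R_-(\chi,t')$, have length at most $Q^{2-4\delta}$.

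By (\ref{eq:flat}) with $k=2$ and $k=4$, replacing $R_\pm$ by $R_\pm^\flat$ changes each of these polynomials by $o(1)$ in the norm $\|\cdot\|$. By (\ref{eq:LS}) we may make this replacement and then apply Theorems \ref{thm:ALS} and \ref{thm:major}. We obtain
\begin{equation}\label{eq:first}
\E_\chi Y=\mathcal D+O_V(\eta^2)+o(1).
\end{equation}
This settles the case $B=2/d$, in which $\mathcal S=\FF$.

Let $B=1/d$. Now $|Y|^2$ is the mean over $t,t'\in I$ of
$$R_+(\chi,t)R_-(\chi,t')\,\overline{R_-(\chi,t)R_+(\chi,t')}.$$
The same two theorems give
$$\E_\chi|Y|^2=\|Y^\flat(\X)\|_{L^2}^2+O_V(\eta^2)+o(1),$$
where $Y^\flat$ is formed with $R_\pm^\flat$. Expand $Y^\flat(\X)$ in the orthonormal system $\X(m)\overline{\X(n)}$, $(m,n)=1$. The constant term is $\mathcal D+o(1)$. Every other coefficient vanishes unless $\eta\le\max(u_m,u_n)\le B$, and has modulus at most
$$\frac{|b^\flat(m)b^\flat(n)|}{\sqrt{mn}}\,\min\Big(1,\frac1{H|u_m-u_n|}\Big)\sum_{u_g\le B}\frac{|b^\flat(g)|^2}{g}.$$
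The last sum is $O_\eta(1)$. The measure $\nu_\eta\times\nu_\eta$ gives no mass to $\{(u,u):\eta\le u\le B\}$, and $H\to\infty$. So by Lemma \ref{lem:nu} the squares of these coefficients sum to $o(1)$. Together with (\ref{eq:first}) this gives
$$\E_\chi|Y-\mathcal D|^2\ll_V\eta+o(1).$$
The weighted density of $\mathcal S$ is bounded below, so Cauchy's inequality completes the proof.
\end{proof}

\subsection{An inequality for $\mathcal M$}

Call a function $G(\chi,t)$, depending also on $Q$, \emph{tame} if for every $k$ there is $C_k$ such that
$$\E_\chi|G(\chi,t)|^k\le C_k(1+|t|)^{C_k}$$
for all real $t$ and all large $Q$. Sums, products and conjugates of tame functions are tame. So is $\int\check U(x)G(\chi,t+x/\LL)\,dx$, by Minkowski's inequality.

\begin{lem}\label{lem:tame}
The number $\mathfrak n(\chi,t)$ of ordinates within $1/\LL$ of $t$ is tame. So are $R_\pm$ and, for every $\Phi\in C_c^\infty(\R)$, the function $P_\Phi$.
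\end{lem}

\begin{proof}
If $\Phi$ vanishes for $u>2/(kd)$, then $P_\Phi^k$ has length at most $Q^2$. Hence (\ref{eq:LS}) and (\ref{eq:subg}) give
\begin{equation}\label{eq:low}
\big(\E_\chi|P_\Phi|^{2k}\big)^{1/2k}\ll\sqrt k\,\sup|\Phi| .
\end{equation}
Choose such a $\Phi$, real and even, with $\check\Phi\ge0$ on $\R$ and $\check\Phi\ge1$ on $[-1,1]$. Then $\mathfrak n\le Z_\Phi$, and (\ref{eq:explicit}) bounds the $2k$th moment of $\mathfrak n$. Thus $\mathfrak n$ is tame.

For any $\Phi$ we have
\begin{equation}\label{eq:Zbound}
|Z_\Phi(\chi,t)|\le\sum_{m\in\mathbb Z}\mathfrak n(\chi,t+m/\LL)\sup_{|x-m|\le1}|\check\Phi(x)|,
\end{equation}
so $Z_\Phi$ is tame. By (\ref{eq:explicit}), $P_\Phi$ is tame if $\Phi$ is supported in $(0,\infty)$. For a general $\Phi$ and a given $k$, apply this to $\Phi(u)\kappa(kdu)$ and apply (\ref{eq:low}) to the remainder. Finally, $R_\pm$ is tame by (\ref{eq:poly}).
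\end{proof}

\begin{proposition}\label{prop:two}
There is a constant $C_1$, independent of $h$ and $\eta$, such that if $\eta$ is small enough in terms of $h$, then
$$\limsup_{Q\to\infty}\ \Im\big(e^{i\pi\mu}\mathcal M\big)\ge-C_1h^{1/2}/\eta .$$
\end{proposition}

\begin{proof}
Choose a real even $\omega\in C_c^\infty(\R)$ with $\omega(0)=1$, $\check\omega\ge0$ and $|\omega-1|\le h$ on $[0,2]$. A suitable dilate of a convolution square will do. Put
$$\sigma(u)=\omega(u)\frac{\sin\pi\mu u}{\pi u},\qquad E_K(z)=\sum_{k=0}^K\frac{z^k}{k!}.$$

\emph{Positivity.} Call a set of reals separated if its points are at least $\mu$ apart. As in (\ref{eq:Zbound}), the zeros with $\LL|\gamma-t|>D$ contribute to $Z_\Phi$ an amount whose mean modulus tends to zero as $D\to\infty$, uniformly in $Q$. So (\ref{eq:rare}) implies that the distance from $Z_\Phi$ to the set
\begin{equation}\label{eq:sep}
\Big\{\sum_{x\in\mathcal X}\check\Phi(x):\ \mathcal X\text{ separated}\Big\}
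\end{equation}
tends to zero in probability.

By Lemma \ref{lem:tame} we may pass to a subsequence along which $(P_\sigma,R_-)$ converges in law, and with all moments, to a random vector $(P,R)\in\mathbb C^2$. We have $\check\sigma(x)=\int_{x-\mu/2}^{x+\mu/2}\check\omega$ and $\int\check\omega=1$. Thus for $\Phi=\sigma$ the set (\ref{eq:sep}) lies in $[0,1]$, and (\ref{eq:explicit}) gives
\begin{equation}\label{eq:strip}
0\le\mu+2\Re P\le1\qquad\text{almost surely.}
\end{equation}

Next we bound the moments of $P$. Let $\sigma_k(u)=\sigma(u)\kappa(kdu)$ for $k\ge1$. Two integrations by parts give $\check\sigma_k(x)\ll_\omega\min(1,k/x^2)$, so for $\Phi=\sigma_k$ the sums in (\ref{eq:sep}) are $O_\omega(\sqrt k)$. Since $P_{\sigma_k}=Z_{\sigma_k}+o(1)$ is tame, it follows that
$$\limsup_{Q\to\infty}\big(\E|P_{\sigma_k}|^{2k}\big)^{1/2k}\ll_\omega\sqrt k .$$
The function $\sigma-\sigma_k$ is covered by (\ref{eq:low}). Hence $\|P\|_{L^{2k}}\ll_\omega\sqrt k$ for all $k$, and $e^{2\pi|P|}|R|^2$ is integrable. Dominated convergence and (\ref{eq:strip}) now give
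\begin{equation}\label{eq:pos}
\lim_{K\to\infty}\lim_{Q\to\infty}\Im\Big(e^{i\pi\mu}\,\E\big(E_K(2\pi iP_\sigma)|R_-|^2\big)\Big)=\E\big(|R|^2\,\Im e^{i\pi(\mu+2P)}\big)\ge0 .
\end{equation}

\emph{Removal of the long terms.} Fix $K$ and put $A=E_K(2\pi iP_\sigma)R_-$. Choose $U\in C_c^\infty(-2,B)$ with $0\le U\le1$ and with $U=1$ on an open interval containing the support of $V$. Then $G=(A-A^U)\overline{R_-}$ is tame. As a function of $t$ it is a linear combination of exponentials $e(-v\LL t)$, with $v$ in a compact subset of $(0,\infty)$ independent of $Q$. Let $U_1\in C_c^\infty(0,\infty)$ equal $-1/(2\pi iv)$ on that set. The tame function
$$G_1(\chi,t)=\int\check U_1(x)G(\chi,t+x/\LL)\,dx$$
satisfies $\partial G_1/\partial t=\LL G$. Integrating over $I$ gives $\E G=O(1/H)$, with a constant independent of $Q$. Therefore
\begin{equation}\label{eq:short}
\E\big(A\overline{R_-}\big)=\E\big(A^U\overline{R_-}\big)+o(1).
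\end{equation}

\emph{Comparison with $R_+$.} In this step the implied constants do not depend on $h$, $\eta$ or $K$. Consider the space of Dirichlet polynomials supported on $u_n\le B$. For a function $\Phi$ on $[0,B]$, let $T_\Phi$ be the operator which multiplies by $P_\Phi$ and discards the terms with $u_n>B$. By Cauchy's inequality and $\sum_{k\mid n}\Lambda(k)=\log n$,
$$\Big|\sum_{km=n}\frac{\Lambda_f(k)}{\sqrt k}\Phi(u_k)a_m\Big|^2\le(\log n)\sum_{km=n}\frac{|\Lambda_f(k)|^2}{k\Lambda(k)}|\Phi(u_k)a_m|^2,$$
where $k$ runs over prime powers. Summing over $n$ gives
$$\|T_\Phi\|^2\le B\int_{[0,B]}|\Phi|^2dm_Q .$$
Put $\sigma_0(u)=\kappa(u/\eta)\sin(\pi\mu u)/(\pi u)$. If $\eta\le h$, then (\ref{eq:m}) shows that
$$\|T_\sigma\|+\|T_{\sigma_0}\|\ll1,\qquad\|T_\sigma-T_{\sigma_0}\|\ll h^{1/2}.$$

Let $R_\pm^*$ be defined like $R_\pm$, with $V$ replaced by the indicator function of $[0,B]$. The functions $n\mapsto e(\pm\mu u_n/2)$ are completely multiplicative. Hence $R_\pm^*$ is the image of the polynomial $1$ under $\exp(T_{\Phi_\pm})$, where $\Phi_\pm(u)=\kappa(u/\eta)e(\pm\mu u/2)/u$. The operators $T_\Phi$ commute and $\Phi_+-\Phi_-=2\pi i\sigma_0$, so
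$$\exp(2\pi iT_{\sigma_0})R_-^*=R_+^* .$$
By Lemma \ref{lem:nu}, for $\eta$ small in terms of $h$ and $Q$ large,
$$\|R_\pm^*\|^2\ll1/\eta,\qquad\|R_\pm-R_\pm^*\|^2\ll h/\eta .$$
It follows that, when $K$ is large in terms of $h$,
$$\|E_K(2\pi iT_\sigma)R_--R_+\|\ll(h/\eta)^{1/2}.$$
Since $A^U=(E_K(2\pi iT_\sigma)R_-)^U$ and $R_+^U=R_+$, the same bound holds for $\|A^U-R_+\|$. By (\ref{eq:LS}) and Cauchy's inequality,
$$\E\big(A^U\overline{R_-}\big)=\mathcal M+O(h^{1/2}/\eta).$$
With (\ref{eq:pos}) and (\ref{eq:short}) this proves the proposition.
\end{proof}

\section{Proof of the theorems}

Propositions \ref{prop:one} and \ref{prop:two} show that, for all small $\eta$,
$$\int V(u)^2\sin(\pi\mu+2\pi\mu u)\,d\nu_\eta(u)\ge-C_1h^{1/2}/\eta-O_V(1).$$
Multiply by $\eta$ and let $\eta\to0$. By Lemma \ref{lem:nu},
$$c_0\int_0^BV(u)^2\sin(\pi\mu+2\pi\mu u)\,du\ge-C_1h^{1/2}.$$
Now let $h\to0$. We obtain
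\begin{equation}\label{eq:final}
0\le\int_0^B\sin(\pi\mu+2\pi\mu u)\,du=\frac{\sin(\pi B\mu)\,\sin(\pi(1+B)\mu)}{\pi\mu}.
\end{equation}
But (\ref{eq:mu}) gives $0<B\mu<1$ and $1<(1+B)\mu<2$, so the right side is negative. This contradiction proves Theorems \ref{thm:one} and \ref{thm:two}.

\section{Proofs of the sieve estimates}\label{sec:sieve}

In this section $\mu(k)$ denotes the M\"obius function.

\subsection{Proof of Theorem \ref{thm:ALS}}

Put $X=Q^{2-4\delta}$ and normalize so that $\|A\|=\|A'\|=1$. Let $S(\alpha)=\sum a_ne(n\alpha)$, and let $S_q$ be the same sum restricted to $(n,q)=1$. Define $S'$ and $S_q'$ likewise. If $(mn,q)=1$, then
$$\frac q{\varphi(q)}\sideset{}{^*}\sum_{\chi\bmod q}\chi(m)\overline{\chi(n)}=\sum_{\substack{kr=q\\(k,r)=1}}\frac{\mu(k)}{\varphi(k)}\sideset{}{^*}\sum_{c\bmod r}e\Big(\frac{c(m-n)}r\Big),$$
where the stars indicate primitive characters and reduced residues. Both sides are multiplicative in $q$, and the identity is immediate for prime powers. So the weighted sum of $A\overline{A'}$ over $\FF$ is
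$$\Sigma=\sum_{(k,N)=1}\frac{\mu(k)}{\varphi(k)}\sum_{(r,kN)=1}W\Big(\frac{kr}Q\Big)\sideset{}{^*}\sum_{c\bmod r}S_{kr}(c/r)\overline{S'_{kr}(c/r)}.$$

We first remove the coprimality conditions on $n$. We have
$$S_r(c/r)-S(c/r)=\sum_{g\mid r,\ g>1}\mu(g)\sum_ma_{gm}\,e\Big(\frac{cm}{r/g}\Big).$$
Only those $g$ composed of primes at least $Q^\eta$ contribute, and an integer up to $Q^2$ has $O_\eta(1)$ such divisors. A residue modulo $r/g$ has $g$ lifts modulo $r$. Hence for $y\le2Q$ the additive large sieve gives
\begin{align*}
\sum_{r\le y}\ \sideset{}{^*}\sum_{c\bmod r}|S_r(c/r)-S(c/r)|^2&\ll_\eta\sum_{Q^\eta\le g\le X}g\Big(\frac{y^2}{g^2}+\frac Xg\Big)\sum_m|a_{gm}|^2\\
&\ll_\eta y^2Q^{-\eta}+X .
\end{align*}
In particular the corresponding sum of $|S_r(c/r)|^2$ is $O_\eta(y^2+X)$. Apply this to the sequences restricted to $(n,k)=1$, with $y=2Q/k$. It shows that for fixed $K$ the terms $k>K$ contribute $O_\eta(Q^2/K+X\log Q)$ to $\Sigma$. For $k\le K$ and large $Q$ we have $S_{kr}=S_r$, and replacing $S_r,S'_r$ by $S,S'$ costs $o(Q^2)$.

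Let $\Omega\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. The trigonometric polynomial $S\overline{S'}$ has degree at most $X$, so it is unchanged by convolution with $X\check\Omega(X\alpha)$. Therefore
\begin{equation}\label{eq:kernel}
\Sigma=\int_0^1S(\alpha)\overline{S'(\alpha)}\,\mathcal K(\alpha)\,d\alpha+O_\eta(Q^2/K)+o(Q^2),
\end{equation}
where
$$\mathcal K(\alpha)=X\sum_{\substack{k\le K\\(k,N)=1}}\frac{\mu(k)}{\varphi(k)}\sum_{\substack{r\ge1,\ c\in\mathbb Z\\(r,ckN)=1}}W\Big(\frac{kr}Q\Big)\check\Omega\Big(X\Big(\frac cr-\alpha\Big)\Big).$$
For given $k$ the fractions $c/r$ are at least $k^2/(4Q^2)$ apart. Hence for all $\alpha$
$$\mathcal K(\alpha)\ll\sum_{k\le2Q}\frac{X+Q^2/k^2}{\varphi(k)}\ll Q^2,$$
with a constant independent of $K$ and $\eta$.

We show that $\mathcal K$ is nearly constant outside $\MM$ by counting lattice points. Let $G$ be a Schwartz function on $\R^2$ with $G(0)=0$. Let $\Gamma$ be a lattice with successive minima $\lambda_1\le\lambda_2$ and covolume $v\asymp\lambda_1\lambda_2$. Then
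\begin{equation}\label{eq:lattice}
\sum_{x\in\Gamma}G(x)=\frac1v\int G+O_G\big(\min(\lambda_1^{-1},\lambda_1^{-2})\big).
\end{equation}
Indeed, if $\lambda_2\le1$, comparison with the integral over the cells of a reduced basis gives an error $O(\lambda_2/v)$. If $\lambda_2>1$, then $1/v\ll\min(\lambda_1^{-1},\lambda_1^{-2})$, and for $y\ge1$ the number of nonzero points of length at most $y$ is $O(y^2\min(\lambda_1^{-1},\lambda_1^{-2}))$. So in that case both the sum and the main term are absorbed by the error.

The inner sum in $\mathcal K$ is a sum of $G(x_1,x_2)=W(kx_1)\check\Omega(x_2/x_1)$ over certain points of the lattice
$$\Gamma_\alpha=\big\{\big(r/Q,\ (c-r\alpha)X/Q\big):r,c\in\mathbb Z\big\},$$
whose covolume does not depend on $\alpha$. If $\alpha\notin\MM$, then every nonzero vector of $\Gamma_\alpha$ has length at least $Q^{-3\delta}$. Detect the condition $(r,ckN)=1$ by
$$\sum_{j\mid(r,kN)}\mu(j)\sum_{\substack{m\mid(r,c)\\(m,kN)=1}}\mu(m).$$
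Each pair $j,m$ gives a sublattice of index $jm^2$ contained in $m\Gamma_\alpha$. Applying (\ref{eq:lattice}) and summing over $j$ and $m$, we find that
$$\mathcal K(\alpha)=\mathcal K_0+O_K(XQ^{3\delta}\log Q)=\mathcal K_0+o(Q^2)\qquad(\alpha\notin\MM),$$
where $\mathcal K_0$ does not depend on $\alpha$. In particular $\mathcal K_0\ll Q^2$. Now (\ref{eq:kernel}) and Parseval's identity give
$$\Sigma=\mathcal K_0\langle A,A'\rangle+O\big(Q^2\|A\|_\MM\|A'\|_\MM\big)+O_\eta(Q^2/K)+o(Q^2).$$
The case $A=A'=1$ shows that $\mathcal K_0$ is the total weight of $\FF$, up to $O_\eta(Q^2/K)+o(Q^2)$. Since $K$ is arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:major}}

Products over $i$ have one or two factors, according to the form of $A$. For real $\tau_i$ put
$$F(s)=\prod_iL_f(s+i\tau_i),\qquad\frac1{F(s)}=\sum_n\frac{\mu_F(n)}{n^s},\qquad-\frac{F'}F(s)=\sum_n\frac{\Lambda_F(n)}{n^s}.$$
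Then $|\Lambda_F|\le2|\Lambda_f|$, and $\mu_F(n)\ll n^{1/2}$ by (\ref{eq:LRS}). For a bounded function $\Phi$ define $c_\Phi$ by
$$\sum_n\frac{c_\Phi(n)}{n^s}=\exp\Big(-\sum_{n\ge2}\frac{\Lambda_F(n)}{n^s\log n}\Phi(u_n)\Big).$$
The first Lebedev--Milin inequality [Du, \S5.1] states that if $\sum_{k\ge0}y_kz^k=\exp(\sum_{k\ge1}x_kz^k)$, then $\sum|y_k|^2\le\exp(\sum k|x_k|^2)$. We apply it at each prime, omitting the prime powers above $Q^2$ from the exponent, and get
\begin{equation}\label{eq:Milin}
\sum_{n\le Q^2}\frac{|c_\Phi(n)|^2}n\le\exp\Big(4\int_{(0,2/d]}|\Phi(u)|^2\,\frac{dm_Q(u)}u\Big).
\end{equation}
In particular $\sum_{n\le Q^2}|\mu_F(n)|^2/n\ll Q^\epsilon$.

We first treat $\mu_F$ itself.

\begin{lem}\label{lem:Mobius}
Let $|\tau_i|\le2$, $1\le J\le Q$, $1/Q\le\xi\le1$ and $1\le Y\le Q^2/2$. Let $U$ be smooth and supported in $[1/2,2]$, with $U^{(k)}\ll_k1$ for all $k\ge0$. Then
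$$\int_{\MM(J,\xi)}\Big|\sum_n\frac{\mu_F(n)}{\sqrt n}U\Big(\frac nY\Big)e(n\alpha)\Big|^2d\alpha\ll_\epsilon Q^\epsilon\big(J\xi+\xi^{2\delta_0}\big).$$
\end{lem}

\begin{proof}
Write $\alpha=c/j+\beta$ with $j\le J$, $(c,j)=1$ and $|\beta|\le\xi/j$. Factor $n=gm$ with $(m,j)=1$ and $g$ composed of primes dividing $j$. If $\mu_F(g)\ne0$ then $g\mid j^{2d}$, so there are $O(Q^\epsilon)$ values of $g$. Put $j'=j/(g,j)$, $Y'=Y/g$ and $\Delta=g\xi/j$.

Expand $e(cgm/j)$ in characters $\psi$ modulo $j'$. The Gauss sum of $\psi$ has squared modulus at most the conductor $r_\psi$. By Cauchy's inequality in $g$ and orthogonality in $c$, the integral in the lemma is
\begin{equation}\label{eq:chars}
\ll Q^\epsilon\sum_{j\le J}\ \sum_{\substack{g\mid j^{2d}\\ g\le2Y}}\frac{|\mu_F(g)|^2}{g}\,\frac{j}{gj'^2}\sum_{\psi\bmod j'}r_\psi\int_{-\Delta}^{\Delta}|T_\psi(\beta)|^2d\beta,
\end{equation}
where
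$$T_\psi(\beta)=\sum_{(m,j)=1}\frac{\mu_F(m)\psi(m)}{\sqrt m}U\Big(\frac m{Y'}\Big)e(m\beta).$$

Let $D_\psi(v)$ be the same sum with $m^{-iv}$ in place of $e(m\beta)$, and let $\psi^*$ be the primitive character inducing $\psi$. The series $\sum_{(m,j)=1}\mu_F(m)\psi(m)m^{-s}$ equals $\prod_iL_f(s+i\tau_i,\psi^*)^{-1}$ times a product over $p\mid jN$. By (\ref{eq:LRS}) the latter product is holomorphic and $O(Q^\epsilon)$ for $\Re s\ge1/2$. We use Mellin inversion and move the contour to $\Re s=1/2+\epsilon$. If $\psi$ is exceptional we make a detour to $\Re s=1-\delta_0$ for $|\Im s|\le T_0+2$. By (\ref{eq:Lind}),
\begin{equation}\label{eq:D}
D_\psi(v)\ll Q^\epsilon\Big(1+\iota_\psi\frac{Y'^{\,1/2-\delta_0}}{1+|v|}\Big)\qquad(|v|\le Q^3),
\end{equation}
where $\iota_\psi$ is $1$ for exceptional $\psi$ and $0$ otherwise.

To pass from $D_\psi$ to $T_\psi$, take $U_1\in C_c^\infty(1/3,3)$ equal to $1$ on $[1/2,2]$. Mellin inversion gives
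$$T_\psi(\beta)=\frac1{2\pi}\int D_\psi(v)\int U_1(x/Y')e(x\beta)x^{iv-1}\,dx\,dv .$$
For $|\beta|\le\Delta$, integration by parts in $x$ shows that the range $|v|>v_0=Q^\epsilon(1+Y'\Delta)$ contributes $O(Q^{-10})$. As a function of $\beta$, what remains is the Fourier transform of
$$\frac{U_1(x/Y')}{2\pi x}\int_{-v_0}^{v_0}D_\psi(v)x^{iv}\,dv .$$
By Plancherel's theorem in $\log x$, this function has squared $L^2$ norm $O(Y'^{-1}\int_{-v_0}^{v_0}|D_\psi|^2)$. It is supported on an interval of length $O(Y')$. We bound its Fourier transform either in $L^2$ or pointwise, and use (\ref{eq:D}), to get
$$\int_{-\Delta}^\Delta|T_\psi|^2\ll\Delta+\min\Big(\Delta,\frac1{Y'}\Big)\int_{-v_0}^{v_0}|D_\psi|^2\ll Q^\epsilon\big(\Delta+\iota_\psi\Delta^{2\delta_0}\big).$$

Insert this in (\ref{eq:chars}). Since $\sum_\psi r_\psi\le j'^2$ and $|\mu_F(g)|^2\ll g$, the term $\Delta$ contributes $O(Q^\epsilon J\xi)$. For the other term we have $\sum_\psi\iota_\psi r_\psi\ll1$, and the inequality $g\ge j/j'$ gives
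$$\frac{j}{gj'^2}\Big(\frac{g\xi}j\Big)^{2\delta_0}\le\frac{\xi^{2\delta_0}}{j'^{\,1+2\delta_0}}.$$
Given $g$ and $j'$ there are $O(Q^\epsilon)$ values of $j$. Summing over $j'$ and then over $g$ gives $O(Q^\epsilon\xi^{2\delta_0})$.
\end{proof}

We now prove the theorem. Take $V_0\in C_c^\infty(-1,2/d)$ with $0\le V_0\le1$ and $V_0=1$ on $[0,(2-4\delta)/d]$. For a sequence $c$, let $[c]$ be the polynomial with coefficients $c(n)n^{-1/2}V_0(u_n)$. Fourier inversion of the $V_i$ gives
$$A=\int[c]\,\prod_i\check V_i(x_i)\,dx_i,$$
where $c=c_\Phi$ with $\Phi(u)=\kappa(u/\eta)$, and $F$ is formed with $\tau_i=t_i+x_i/\LL$. By (\ref{eq:Milin}), $\|[c]\|\ll_\eta1$ uniformly in the $\tau_i$. So the range where some $|x_i|>\LL$ contributes $o(1)$. It remains to show that $\|[c]\|_\MM\ll\eta+o(1)$ uniformly for $|\tau_i|\le2$.

We have $c=\mu_F*w$, where
$$\sum_k\frac{w(k)}{k^s}=\exp\Big(\sum_{n\ge2}\frac{\Lambda_F(n)}{n^s\log n}\big(1-\kappa(u_n/\eta)\big)\Big),$$
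and $w(k)\ll k^{1/2}$ by (\ref{eq:LRS}). Put $M=3\log(1/\eta)$ and write $w=w_1+w_2$, with $w_2(k)=w(k)\kappa(u_k/\eta-M)$.

The function $w_1$ is supported on $k\le K_0=Q^{d(M+2)\eta}$, and this exponent tends to zero with $\eta$. The map $\alpha\mapsto k\alpha$ preserves measure on $\R/\mathbb Z$, and if $k\le Q^\delta$ it carries $\MM$ into $\MM(Q^{1-3\delta},Q^{2\delta-1})$. For each $k\le K_0$ we split the sum over the variable of $\mu_F$ into smooth dyadic pieces and apply Lemma \ref{lem:Mobius}. For small $\eta$ this gives
$$\|[\mu_F*w_1]\|_\MM\ll K_0Q^\epsilon\big(Q^{-\delta/2}+Q^{-\delta_0/2}\big)=o(1).$$

For $w_2$ we bound the full norm by Rankin's method. Since $\kappa(x)e^{-x}$ is a Schwartz function, we can write $\kappa(x)=\int\Psi(v)e^{(1+iv)x}dv$ with $\Psi$ Schwartz. The function $k\mapsto e^{(1+iv)u_k/\eta}$ is completely multiplicative, so
$$\mu_F*w_2=\int\Psi(v)e^{-(1+iv)M}c_{\Phi^{(v)}}\,dv,\qquad\Phi^{(v)}(u)=1-\big(1-\kappa(u/\eta)\big)e^{(1+iv)u/\eta}.$$
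Here $\Phi^{(v)}(u)=1$ for $u\ge2\eta$, and $\Phi^{(v)}(u)\ll\min(1,(1+|v|)u/\eta)$ for $0<u\le2\eta$. By (\ref{eq:m}) and partial summation, once $Q$ is large in terms of $\eta$ we have, for all $v$,
$$\int_{(0,2/d]}|\Phi^{(v)}(u)|^2\,\frac{dm_Q(u)}u\le\log\frac1\eta+O\big(\log(2+|v|)\big).$$
So (\ref{eq:Milin}) gives $\|[c_{\Phi^{(v)}}]\|\ll\eta^{-2}(2+|v|)^{O(1)}$. Hence
$$\|[\mu_F*w_2]\|_\MM\le\|[\mu_F*w_2]\|\ll e^{-M}\eta^{-2}=\eta,$$
which completes the proof. \qed

\end{document}
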